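# Sharp estimation and confidence bounds for sparse normal mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Jin and Low determined, up to powers of $\log n$, the minimax risk for estimating the fraction $\varepsilon$ in the sparse mixture $(1-\varepsilon)N(0,1)+\varepsilon N(\mu,1)$. We find the exact asymptotic risk, including its constant, throughout the detectable region, and attain it with a single estimator. The theory needs no calibration of the parameters. Along every sequence with $\varepsilon\le 1/2$, consistent estimation is possible precisely when the information bound for $\log\varepsilon$ tends to zero, and our estimator is then asymptotically efficient.

We also construct a lower confidence limit with guaranteed coverage for every sample size and every Gaussian location mixture, with means of either sign. At two-point mixtures its expected shortfall is asymptotically the smallest possible, again with the exact constant.

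## 1. Introduction

Screening studies in genomics and astronomy produce many test statistics, of which only a few carry an effect. Even when the effects are too weak to be located, one may ask how many there are. A standard model is

$$X_i\overset{\text{i.i.d.}}{\sim}\int N(y,1)\,dG(y),\qquad 1\le i\le n, \tag{1.1}$$

and the quantity of interest is $\varepsilon(G)=G(\mathbb R\setminus\{0\})$. The basic case is the two-point mixture

$$X_i\overset{\text{i.i.d.}}{\sim}(1-\varepsilon)N(0,1)+\varepsilon N(\mu,1), \tag{1.2}$$

where $\varepsilon$ and $\mu$ are unknown and may depend on $n$.

Ingster [12] and Donoho and Jin [8] found the region in which (1.2) can be distinguished from pure noise. Meinshausen and Rice [16] estimated $\varepsilon$ consistently in part of it. Cai, Jin and Low [5] did so in its whole interior and bounded the minimax mean squared error. Their upper and lower bounds differ by a factor $(\log n)^{9/2}$, $(\log n)^3$ or $(\log n)^4$, depending on the regime. They also gave a lower confidence limit, valid for positive means, whose expected shortfall is optimal up to logarithmic factors.

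Later work has mostly concerned other regimes or other goals. Cai and Jin [4] treat denser signals, Carpentier and Verzelen [6] the sparsity of a fixed vector, and Patra and Sen [17] an unspecified non-null distribution. For bounded $\mu$ in (1.2), Gadat et al. [9] and Do et al. [7] obtain rates that are optimal up to logarithms. Brennan, Vinayak and Jamieson [3] give a confidence limit valid for every $G$, with the optimal order of sample complexity when $0<\mu\le1$. To our knowledge the gaps in [5] have remained open.

This paper has two aims. The first is an exact theory of estimation in (1.2). The lower bounds of [5] turn out to have the right order, and we identify the constants. These follow from a risk bound that is uniform over all $\varepsilon\le1/2$ and $\mu\ne0$.

The second aim is a confidence limit that is valid throughout (1.1) and efficient in (1.2). The two demands are compatible because the efficient influence function of the two-point model, suitably centered, has expectation at most $\varepsilon(G)$ under every $G$.

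Section 2 describes the model and a family of linear estimators, and Section 3 selects a member of the family from the data. Mean squared error is treated in Section 4 and confidence limits in Section 5. Section 6 contains further discussion, and Section 7 the proofs.

## 2. Estimation in the two-point model

Let $\Theta=(0,1/2]\times(\mathbb R\setminus\{0\})$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\phi_\mu=\phi(\cdot-\mu)$. For $\theta=(\varepsilon,\mu)\in\Theta$ put $f_\theta=(1-\varepsilon)\phi+\varepsilon\phi_\mu$. Adjoin a null point $o$ with $f_o=\phi$, and set $\bar\Theta=\Theta\cup\{o\}$.

We drop $\theta$ from the notation when it is fixed. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. Define

$$h^2(\theta,\theta')=\int\big(\sqrt{f_\theta}-\sqrt{f_{\theta'}}\big)^2,\qquad \Delta(\theta)=\int\frac{(f_\theta-\phi)^2}{f_\theta}.$$

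Since $f_\theta\ge(1-\varepsilon)\phi\ge\phi/2$,

$$h^2(\theta,o)\le\Delta(\theta)\le6h^2(\theta,o),\qquad \Delta(\theta)\le2\varepsilon\le1. \tag{2.1}$$

### 2.1. The detectable region and the information bound

In [5, 8] the parameters are calibrated as $\varepsilon=n^{-\beta}$ and $\mu=\sqrt{2r\log n}$, with $1/2<\beta<1$. The detectable region is $r>\rho^*(\beta)$, where $\rho^*(\beta)=\beta-1/2$ for $\beta\le3/4$ and $\rho^*(\beta)=(1-\sqrt{1-\beta})^2$ otherwise. The minimax risk in [5] is taken over

$$\Omega_n=\Big\{(\varepsilon,\mu):\ b_1\le n^\beta\varepsilon\le b_2,\ \ -\frac{a_1}{\log n}\le\mu-\sqrt{2r\log n}\le\frac{a_2}{\log n}\Big\},$$

with fixed $a_1,a_2>0$ and $b_2>b_1>0$.

Our benchmark does not depend on a calibration. Let $w=\varepsilon\phi_\mu/f$ be the posterior probability of a nonzero mean, and put

$$M=Ew^2,\qquad \nu=w^2f/M.$$

Let $\xi$ and $s^2$ be the mean and variance of the density $\nu$.

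The scores for $\log\varepsilon$ and $\mu$ are $S_1=(f-\phi)/f=(w-\varepsilon)/(1-\varepsilon)$ and $(x-\mu)w$. The efficient score for $\log\varepsilon$ is $S_1$ minus its projection on $(x-\mu)w$. Its variance is

$$J(\theta)=\frac1{(1-\varepsilon)^2}\Big\{\frac{Ms^2}{s^2+(\xi-\mu)^2}-\varepsilon^2\Big\}\le\Delta(\theta). \tag{2.2}$$

The information bound for the relative error is therefore

$$\sigma_n^2(\theta)=\frac1{nJ(\theta)},\qquad \sigma_n(o)=\infty.$$

Classical efficiency theory concerns a fixed $\theta$. Here $\theta$ may approach the null, where it is not identifiable, and $\mu$ may diverge. We need estimates that hold uniformly on $\Theta$.

### 2.2. Local coordinates

Fix $\theta\in\Theta$ and let $z=(x-\xi)/s$. For $u\in\mathbb R^2$ define

$$\mu_u=\mu+\frac{u_2}s,\qquad \gamma_u=\varepsilon\mu\exp\Big\{u_1-\frac{\xi-\mu}{s}u_2+\frac{u_2^2}{2s^2}\Big\},\qquad \varepsilon_u=\frac{\gamma_u}{\mu_u}. \tag{2.3}$$

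Equivalently, $\varepsilon_u\mu_u\phi_{\mu_u}=\varepsilon\mu\phi_\mu\,e^{u_1+u_2z}$. Put

$$f_u=(1-\varepsilon_u)\phi+\varepsilon_u\phi_{\mu_u}=\phi+\gamma_u\int_0^1(x-t\mu_u)\phi_{t\mu_u}\,dt. \tag{2.4}$$

The last expression is smooth in $u$, even where $\mu_u=0$.

Each $\theta'\in\Theta$ with $\mu'\mu>0$ equals $(\varepsilon_{u'},\mu_{u'})$ for exactly one $u'$, called its coordinate at $\theta$. The other points of $\bar\Theta$ are regarded as infinitely far away in these coordinates.

**Lemma 2.1.** *There are absolute constants $\rho\in(0,1/4)$ and $c_0>0$ such that the following hold for every $\theta\in\Theta$, with $U_\theta=\{\theta'\in\Theta:|u'|\le\rho\}$.*

*(a) For $|u|\le\rho$ we have $f_u/f=1+u^TS+R_u$, where $S$ and $R_u$ have mean zero, $E|S|^4\le C\Delta$ and $ER_u^2\le C\Delta|u|^4$. Both eigenvalues of $\mathcal I=ESS^T$ are $\asymp\Delta$.*

*(b) For $\theta',\theta''\in U_\theta$ we have $h(\theta',\theta'')\le C\sqrt\Delta\,|u'-u''|$ and $\Delta(\theta')\asymp\Delta$.*

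*(c) There are functions $\varphi_{\theta,1},\varphi_{\theta,2},\varphi_{\theta,3}$ with values in $[0,1]$ and $E\varphi_{\theta,j}^2\le C\Delta$ such that, for any $\theta'\in U_\theta$ and $\theta''\in\bar\Theta$, some $j$ satisfies*

$$\Big|\int\varphi_{\theta,j}(f_{\theta'}-f_{\theta''})\Big|=\int\varphi_{\theta,j}|f_{\theta'}-f_{\theta''}|\ge c_0\Delta\min(|u'-u''|,1).$$

*(d) For every $\theta'\in\bar\Theta$ we have $h(\theta,\theta')\ge c\sqrt\Delta\min(|u'|,1)$.*

Let $v$ be the gradient of $\log\varepsilon_u$ at $u=0$, and let $K=|v|\ge1$.

**Lemma 2.2.** *(a) We have $1/J=v^T\mathcal I^{-1}v\asymp K^2/\Delta$. If $K|u|\le\rho$, then $\mu_u\mu>0$ and*

$$|\varepsilon_u/\varepsilon-1-v^Tu|\le CK^2|u|^2.$$

*(b) There is an absolute $\delta_0>0$ such that, if $\theta'\in\bar\Theta$ and $\delta=h(\theta,\theta')/\sqrt{J(\theta)}\le\delta_0$, then $\theta'\in\Theta$, $K|u'|\le\rho$, and*

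$$K|u'|+|\mu'-\mu|+|\varepsilon'/\varepsilon-1|+|J(\theta')/J(\theta)-1|\le C\delta.$$

### 2.3. A family of linear estimators

Our estimators are sample averages of the following functions.

**Lemma 2.3.** *For $\theta\in\Theta$ and $0<\eta\le1$ there is a continuous function $\psi=\psi_{\theta,\eta}$, with $\sup\psi-\inf\psi\le C\varepsilon/(\eta J)$, that has two properties.*

*(a) $\int\psi\phi=0$, $\int\psi\phi_\mu=1$, and $\int\psi\phi_y\le1$ for every real $y$. Hence $E_G\psi\le\varepsilon(G)$ for every $G$ in (1.1).*

*(b) If $\delta=h(\theta,\theta')/\sqrt J\le\delta_0$, then*

$$|E_{\theta'}\psi-\varepsilon'|\le C\varepsilon\delta^2,\qquad \big|J\varepsilon^{-2}\operatorname{Var}_{\theta'}\psi-1\big|\le C(\eta+\delta/\eta).$$

The function $\psi$ is a clipped efficient influence function of the kind used by Hampel [11]. Part (a) rests on a sign-change argument from total positivity [13]. It plays the role of Lemma 5.1 of [5], which shows that the sparsest one-sided mixture with two prescribed values of its distribution function is a two-point mixture.

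## 3. The preliminary estimator

To use Lemma 2.3 we need an estimate of $\theta$ whose Hellinger error has no logarithmic factor. We obtain one by testing a list of candidates, in the spirit of Le Cam and Birgé [2].

For $m\ge3$, take three disjoint blocks of size $\lfloor m/3\rfloor$ from $X_1,\dots,X_m$. Let $\mathbb P_i$ be the empirical measure of block $i$, and put

$$T_i(\vartheta,\theta')=\max_{j\le3}\big|\mathbb P_i\varphi_{\vartheta,j}-E_{\theta'}\varphi_{\vartheta,j}\big|.$$

1. The *anchors* are $0$ and the smallest and largest observations of the first block. For an integer $1\le k\le m$, a *candidate of level $k$* is a point $\vartheta\in\Theta$ with $m\Delta(\vartheta)=k$ and mean parameter $x_0+i/j$. Here $x_0$ is an anchor, and $i,j$ are integers with $|i|\le k^3$ and $1\le j\le k^3$.
2. A candidate *passes* if $T_2(\vartheta,\vartheta)\le c_1\Delta(\vartheta)$, where $c_1=c_0\rho/2$. If none passes, set $\tilde\theta_m=o$. Otherwise select a passing candidate $\vartheta$ of the highest level.
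3. In the latter case, let $\tilde\theta_m=(\tilde\varepsilon_m,\tilde\mu_m)$ minimize $T_3(\vartheta,\cdot)$ over $U_\vartheta$ to within $1/m$.

All selections are made measurably.

**Lemma 3.1.** *For all $\theta\in\Theta$, $m\ge3$ and $t>0$,*

$$P_\theta\{mh^2(\tilde\theta_m,\theta)\ge t,\ m\Delta(\tilde\theta_m)\ge t\}\le Ce^{-ct}. \tag{3.1}$$

*If $mJ(\theta)\ge1$, then*

$$P_\theta\{mh^2(\tilde\theta_m,\theta)\ge t\}\le Ce^{-ct}. \tag{3.2}$$

### 3.1. Choice of the splitting point

Averaging an estimated influence function over fresh observations is a standard device; see [14, 20]. The first part of the sample must be a vanishing fraction of the whole, yet large enough to control the bias. Because $\sigma_n$ may tend to zero arbitrarily slowly, we let the data choose its size. Put

$$\tau=\min\{m=2^j:\ 4\le m\le n/2,\ \ \sigma_n(\tilde\theta_m)\le(m/n)^4\}.$$

If no such $m$ exists, our estimator and confidence limit are both zero. Otherwise set

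$$\eta=\sigma_n(\tilde\theta_\tau)^{1/4}\le\tfrac12,\qquad \psi=\psi_{\tilde\theta_\tau,\eta},\qquad B=\sup\psi-\inf\psi,\qquad n'=n-\tau.$$

Let $\bar\varepsilon$ and $\hat V$ be the sample mean and unbiased sample variance of $\psi(X_{\tau+1}),\dots,\psi(X_n)$. Since $\tau$ is a stopping time, the remaining observations are i.i.d. with their original law, conditionally on the $\sigma$-field $\mathcal F_\tau$ generated by the data up to $\tau$.

## 4. Mean squared error

A rare but gross overestimate could dominate the relative squared error, so we cap the sample mean. Define

$$\hat\varepsilon_n=\min\{\max(\bar\varepsilon,0),\ \varepsilon^+\},\qquad \varepsilon^+=2\tilde\varepsilon_n\,1\{\sigma_n(\tilde\theta_n)\le1\}.$$

**Theorem 4.1.** *There are absolute constants $\sigma_0,C_0,C>0$ such that, for every $n$ and every $\theta\in\Theta$ with $\sigma=\sigma_n(\theta)\le\sigma_0$,*

$$E_\theta\min\Big\{\Big(\frac{\hat\varepsilon_n}\varepsilon-1\Big)^2,1\Big\}\le\sigma^2(1+C\sigma^{1/4}).$$

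*The same bound holds for $E_\theta(\hat\varepsilon_n/\varepsilon-1)^2$ if, in addition,*

$$n\Delta(\theta)\ge C_0\log\frac1{n\varepsilon^2}. \tag{4.1}$$

*Along every sequence $\theta_n\in\Theta$ with $\sigma_n(\theta_n)\to0$, whether or not (4.1) holds,*

$$\frac{\hat\varepsilon_n/\varepsilon_n-1}{\sigma_n(\theta_n)}\Rightarrow N(0,1).$$

The next theorem shows that the constant is optimal, that $\sigma_n\to0$ is necessary, and that (4.1) is necessary apart from the value of $C_0$. For a sequence $\theta_n$ with $\sigma_n=\sigma_n(\theta_n)\to0$, let

$$\mathcal N_n=\{\theta\in\Theta:nh^2(\theta,\theta_n)\le t_n^2\},$$

where $t_n$ is any sequence with $t_n\to\infty$ and $t_n\sigma_n\to0$.

**Theorem 4.2.** *(a) If $\sigma_n\to0$, then*

$$\inf_{\hat\varepsilon}\sup_{\theta\in\mathcal N_n}E_\theta\min\{(\hat\varepsilon/\varepsilon-1)^2,1\}=\sigma_n^2(1+o(1)).$$

*(b) For every $n$ and $\theta\in\Theta$ there is a $\theta'\in\Theta$ with $nh^2(\theta,\theta')\le1/4$ such that every estimator, at one of these two points, has relative error at least $c\min\{\sigma_n(\theta),1\}$ with probability at least $1/4$.*

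*(c) Suppose that $\sigma_n\to0$ and $n\Delta(\theta_n)\le\frac1{10}\log\{1/(n\varepsilon_n^2)\}$. There is a sequence $\theta_n'$ with $\sigma_n(\theta_n')\to0$ such that any estimator whose relative error tends to zero in probability along $\theta_n'$ satisfies $E_{\theta_n}(\hat\varepsilon/\varepsilon_n-1)^2\to\infty$.*

In the setting of [5], condition (4.1) holds automatically and $\sigma_n$ can be evaluated. Put $p=(\beta-r)/(2r)$ and

$$\mathcal R_n(b)=\begin{cases}
\dfrac{2r}{b^2}\,(\log n)\,n^{-1-2r+2\beta},&\beta>3r,\\[2ex]
\dfrac{4\pi r}{(\pi-2)b^2}\,(\log n)\,n^{-1-2r+2\beta},&\beta=3r,\\[2ex]
\dfrac{2\sqrt r\,(\beta-r)^2\sin^3(\pi p)}{\pi^{5/2}\,b^{1+p}}\,(\log n)^{5/2}\,n^{-1+(\beta+r)^2/(4r)},&r<\beta<3r,\\[2ex]
\dfrac{2\pi}{(\pi-2)b}\,n^{-1+\beta},&\beta=r,\\[2ex]
\dfrac1b\,n^{-1+\beta},&\beta<r.
\end{cases}$$

**Theorem 4.3.** *Let $1/2<\beta<1$ and $r>\rho^*(\beta)$. Then*

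$$\inf_{\hat\varepsilon}\sup_{\Omega_n}E\Big(\frac{\hat\varepsilon}\varepsilon-1\Big)^2\sim\sup_{\Omega_n}E\Big(\frac{\hat\varepsilon_n}\varepsilon-1\Big)^2\sim\mathcal R_n(b_1).$$

The estimator uses no knowledge of $\beta$, $r$ or $\Omega_n$. The powers $5.5$, $5.5$ and $4$ of $\log n$ in Theorem 4.1 of [5] are thus replaced by $1$, $5/2$ and $0$.

## 5. One-sided confidence intervals

Fix $0<\alpha<1/2$ and let $q_\alpha=\Phi^{-1}(1-\alpha)$. With $q=q_{\alpha(1-\eta)}$, define

$$\hat\varepsilon_n^L=\Big(\bar\varepsilon-q\sqrt{\hat V/n'}-\frac{(1+q)B}{\alpha\eta n'}\Big)_+.$$

The last term pays for the error of the normal approximation. Intervals for a bounded mean that are both valid and asymptotically efficient go back to Romano and Wolf [19]. Ours is a simple version based on a Wasserstein bound, an approach developed by Austern and Mackey [1].

### 5.1. Coverage over all Gaussian mixtures

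**Theorem 5.1.** *For every $n$ and every probability distribution $G$ on $\mathbb R$,*

$$P_G\{\hat\varepsilon_n^L\le\varepsilon(G)\}\ge1-\alpha.$$

By comparison, the finite-sample guarantee in [5] assumes that the nonzero means lie in $(0,\sqrt{2\log n}]$.

### 5.2. Optimality in the two-point model

Following [5], we measure a lower limit by its expected relative shortfall. For $Z\sim N(0,1)$ let

$$\kappa_\alpha=E(q_\alpha-Z)_+=(1-\alpha)q_\alpha+\phi(q_\alpha).$$

**Theorem 5.2.** *Suppose that $\sigma_n=\sigma_n(\theta_n)\to0$. Every lower limit $\hat\varepsilon$ with coverage at least $1-\alpha$ on $\mathcal N_n$ satisfies*

$$E_{\theta_n}(1-\hat\varepsilon/\varepsilon_n)_+\ge\kappa_\alpha\sigma_n(1+o(1)).$$

**Theorem 5.3.** *If $\theta\in\Theta$ and $\sigma=\sigma_n(\theta)\le\sigma_0$, then*

$$E_\theta(1-\hat\varepsilon_n^L/\varepsilon)_+\le\kappa_\alpha\sigma(1+C_\alpha\sigma^{1/4}),$$

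*where $C_\alpha$ depends only on $\alpha$. In the setting of Theorem 4.3, the minimax expected relative shortfall over $\Omega_n$, among limits with coverage at least $1-\alpha$ on $\Omega_n$, is asymptotic to $\kappa_\alpha\mathcal R_n(b_1)^{1/2}$. It is attained asymptotically by $\hat\varepsilon_n^L$.*

A limit that is valid for all mixtures therefore does as well, to first order, as one designed for a shrinking neighborhood of the true two-point mixture.

## 6. Discussion

### 6.1. Consistent estimation

By Theorems 4.1 and 4.2(b) and Lemma 2.2(b), consistent estimation uniformly over $\{\theta:nh^2(\theta,\theta_n)\le1/4\}$ is possible if and only if $nJ(\theta_n)\to\infty$. By (2.1), $\theta_n$ can be tested consistently against the null if and only if $n\Delta(\theta_n)\to\infty$.

These conditions give the same open region in the $(\beta,r)$ plane, as found in [5], but they differ on a finer scale. Take $1/2<\beta<3/4$, $\varepsilon=n^{-\beta}$ and $\mu^2=(2\beta-1)\log n+y_n$ with $y_n=o(\log n)$. The calculation in Case 2 of Section 7.7 gives

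$$n\Delta\sim e^{y_n},\qquad \sigma_n^2\sim(2\beta-1)e^{-y_n}\log n.$$

Testing against this alternative requires $y_n\to\infty$, whereas estimation requires $y_n-\log\log n\to\infty$.

### 6.2. Weak signals

For $|\mu|\le1$, the proofs below give $\Delta\asymp\varepsilon^2\mu^2$ and $K\asymp1/|\mu|$. Hence $\sigma_n^2\asymp(n\varepsilon^2\mu^4)^{-1}$, and (4.1) holds once $\sigma_n$ is small. Theorem 4.1 then recovers the order found in [3, 7, 9] for univariate Gaussian noise. It removes the factor $\log^2n$ from the risk bound of [9] and supplies the exact constant.

### 6.3. Limitations

The procedures involve absolute constants that we have not optimized, and we make no claim about their accuracy at moderate sample sizes. The confidence limit is valid for every $G$, but its shortfall is controlled only in the two-point model.

## 7. Proofs

By reflection, we may assume $\mu>0$ when working at a fixed $\theta$. For any $0\le\varphi\le1$ and $h=h(\theta,\theta')$, the triangle and Cauchy–Schwarz inequalities give

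$$\sqrt{E_{\theta'}\varphi^2}\le\sqrt{E_\theta\varphi^2}+h,\qquad \int\varphi|f_\theta-f_{\theta'}|\le h\big(2\sqrt{E_\theta\varphi^2}+h\big). \tag{7.1}$$

### 7.1. Proof of Lemma 2.1

The uniformity comes from the log-concavity of $\nu$. Put $\bar\mu=\min(\mu,1)$ and $D=\bar\mu^2M$. We first prove the bounds with $D$ in place of $\Delta$, and then show that $D\asymp\Delta$.

*The density $\nu$.* We have $\nu\propto w\phi_\mu$ and $w'=\mu w(1-w)$. Thus $Q=-\log\nu$ satisfies

$$Q'=x-\mu-\mu(1-w),\qquad 1\le Q''\le1+\mu^2/4.$$

Integration by parts gives $E_\nu Q'=0$ and $E_\nu[(x-\xi)(Q'(x)-Q'(\xi))]=1$. Therefore

$$\xi-\mu=\mu E_\nu(1-w)\in[0,\mu],\qquad (1+\mu^2/4)^{-1}\le s^2\le1,\qquad \mu s\ge\bar\mu/2. \tag{7.2}$$

Log-concave densities on $\mathbb R$ with mean zero and variance one are uniformly bounded below near zero and have uniformly exponential tails [15, Section 5]. So there is an absolute $a\in(0,1)$ such that

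$$\nu\ge a/s\ \text{ on }\{|z|\le a\},\qquad E_\nu e^{a|z|}\le C. \tag{7.3}$$

*Upper bounds.* Let $\rho_0=a/11$, and let $f_*$ be the infimum of $f_{\theta'}$ over $\theta'\in\Theta$ with $|u'|\le\rho_0$. Then $\phi/2\le f_*\le f$. We claim that, on $|u|\le\rho_0$, the first and second $u$-derivatives of $f_u$ are bounded in absolute value by a function $\Gamma$ with

$$\int\Gamma^k/f_*^{k-1}\le CD,\qquad k=2,3,4. \tag{7.4}$$

If $\mu\le1$, then (2.3), (2.4) and (7.2) allow $\Gamma=C\varepsilon\mu e^{C|x|}\phi$. The integrals are at most $C\varepsilon^2\mu^2$. This suffices because $M\ge(Ew)^2=\varepsilon^2$.

If $\mu>1$, write

$$f_u=w_uf+(1-Ew_u)\phi,\qquad w_u=\frac{w\,e^{u_1+u_2z}}{1+u_2/(\mu s)}.$$

The first two derivatives of $w_u$ are bounded by $Cwe^{2\rho_0|z|}$. By (7.3) and Cauchy–Schwarz, this bound has expectation at most $C\sqrt M$. We may therefore take $\Gamma=C(we^{2\rho_0|z|}f+\sqrt M\phi)$. Also $f_{\theta'}\ge\phi/2+w_{u'}f$, so $f_*\ge ce^{-\rho_0|z|}f$. Hence

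$$\int\Gamma^k/f_*^{k-1}\le CE\big[w^ke^{(3k-1)\rho_0|z|}\big]+CM^{k/2}\le CM,$$

which proves (7.4).

Taylor's formula and $\int f_u=1$ now give the expansion and the upper bounds in (a). The Hellinger bound in (b) follows from $h^2(\theta',\theta'')\le\int(f_{\theta'}-f_{\theta''})^2/f_*$.

*Lower bounds.* Let $d=as/3$. Divide $[\xi-as,\xi+as]$, apart from endpoints, into three open intervals $I_j$ of length $2d$. Put

$$\varphi_{\theta,j}=\bar\mu\,w\,1_{I_j},$$

so that $E\varphi_{\theta,j}^2\le D$.

The function $(f_{\theta'}-f_{\theta''})/\phi$ is a combination of at most three exponentials. Unless it vanishes identically, it has at most two zeros. It therefore keeps one sign on some $I_j$, which gives the equality in (c).

We prove the inequality in (c) for every $j$, assuming $|u'|\le\rho_0$. Let $H=(f_{\theta'}-f_{\theta''})/(\varepsilon\phi_\mu)$, and let $I_j^+$ be the right half of $I_j$. By (7.3),

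$$\int\varphi_{\theta,j}|f_{\theta'}-f_{\theta''}|=\bar\mu M\int_{I_j}|H|\nu\ge\frac{a\bar\mu M}{s}\int_{I_j^+}|H(x)-e^{-\mu d}H(x-d)|\,dx. \tag{7.5}$$

The difference operator in the last integral multiplies $\phi_y/\phi_\mu$ by $1-e^{-yd}$, so it removes the null component. Thus

$$H(x)-e^{-\mu d}H(x-d)=(1-e^{-\mu d})(A_{\theta'}-A_{\theta''}),\qquad A_{\theta'}=\frac{\varepsilon'(1-e^{-\mu'd})\phi_{\mu'}}{\varepsilon(1-e^{-\mu d})\phi_\mu},$$

with $A_o=0$. By (7.2), $1-e^{-\mu d}\ge c\bar\mu$.

At a point with finite coordinate $u$, we have $A=\exp\{u_1+\omega(u_2)+u_2z\}$, where

$$\omega(t)=\Lambda(\mu d+at/3)-\Lambda(\mu d),\qquad \Lambda(y)=\log\int_0^1e^{-yt}\,dt.$$

Since $|\Lambda'|\le1$, the function $\omega$ is $\frac13$-Lipschitz. In particular $A_{\theta'}\ge c$ on $\{|z|\le a\}$.

If $|u''|=\infty$, then $A_{\theta''}\le0$, so $|A_{\theta'}-A_{\theta''}|\ge c$ there. Otherwise $L=\log(A_{\theta''}/A_{\theta'})$ is affine in $z$, with a coefficient vector of norm at least $\frac23|u'-u''|$. The interval $I_j^+$ has length $a/3$ on the $z$ scale, so $|L|\ge c|u'-u''|$ on at least a quarter of it. Also $|e^L-1|\ge\frac12\min(|L|,1)$.

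In both cases (7.5) is at least $cD\min(|u'-u''|,1)$.

*Conclusion.* The last argument did not use $\varepsilon''\le1/2$. Apply it to $f$ and $f_{te}$ for a unit vector $e$, divide by $t$, and let $t\downarrow0$. By dominated convergence, $E[\varphi_{\theta,1}|e^TS|]\ge cD$. Cauchy–Schwarz then gives $E(e^TS)^2\ge cD$.

The first component of $S$ is $S_1=(f-\phi)/f$, so $\Delta=ES_1^2\asymp D$. This completes (a) and (c). Part (d) follows from (c) and (7.1).

Finally, choose $\rho\le\rho_0$ so small that $h(\theta,\theta')\le h(\theta,o)/2$ on $U_\theta$. Then (2.1) gives $\Delta(\theta')\asymp\Delta$. ∎

### 7.2. Proof of Lemma 2.2

From (2.3),

$$\log\frac{\varepsilon_u}{\varepsilon}=u_1-\frac{\xi-\mu}su_2+\frac{u_2^2}{2s^2}-\log\Big(1+\frac{u_2}{\mu s}\Big),\qquad v=\Big(1,\,-\frac{\xi-\mu+1/\mu}s\Big). \tag{7.6}$$

The function $w$ is a distribution function. So $\nu$ is a mixture, over $t$, of the laws of $\mu+Z$ given $Z>t$. For every $t$,

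$$E(Z^2\mid Z>t)=1+\frac{t\phi(t)}{1-\Phi(t)}\ge1-2\phi(1)>\frac12.$$

Hence $s^2+(\xi-\mu)^2\ge1/2$, and

$$K\ge\max\Big\{1,\ \frac{\xi-\mu}s,\ \frac1{\mu s},\ \frac1{\sqrt2\,s}\Big\}. \tag{7.7}$$

Part (a) follows from (7.6), (7.7), Lemma 2.1(a), and the invariance of the information bound under reparametrization.

For (b), Lemma 2.1(d) and part (a) give $K\min(|u'|,1)\le C\delta$. For small $\delta_0$ this implies $K|u'|\le C\delta\le\rho$. The bounds on $\mu'$ and $\varepsilon'$ follow.

Next, $1/J(\theta')=v'^T\mathcal I'^{-1}v'$, where $v'$ and $\mathcal I'$ are the values at $u'$ of $\nabla\log\varepsilon_u$ and $\int\nabla f_u\nabla f_u^T/f_u$. By (7.6) and (7.7), $|v'-v|\le CK^2|u'|\le C\delta|v|$. By (7.4) with $k=2,3$, $\|\mathcal I'-\mathcal I\|\le C\Delta|u'|$. Since the eigenvalues of $\mathcal I$ are $\asymp\Delta$, the bound on $J(\theta')$ follows. ∎

### 7.3. Proof of Lemma 2.3

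*Construction.* Let $J\ell$ be the efficient score for $\log\varepsilon$. Let $\zeta$ be the positive multiple of $(x-\mu)w$ with $E\zeta^2=1/J$. Then $E\ell^2=1/J$ and $E\ell\zeta=0$.

For $|t|\le1$, the function $\ell_t=\ell+t\zeta$ is a linear combination of the components of $S$. Lemma 2.1(a) gives

$$E\ell_t^4\le C(E\ell_t^2)^2/\Delta\le C/J^3.$$

Let $\bar\ell_t$ be $\ell_t$ clipped at $\pm C_1/(\eta J)$. For a large absolute $C_1$,

$$E(\bar\ell_t-\ell_t)^2\le(\eta J/C_1)^2E\ell_t^4\le\eta^2/(4J).$$

Thus $|JE\bar\ell_t\zeta-t|\le\eta/2$. By continuity there is a $t\in[-\eta,\eta]$ with $E\bar\ell_t\zeta=0$. Fix the smallest such $t$. Because $S_1-J\ell$ is a multiple of $\zeta$,

$$A:=E\bar\ell_tS_1=JE\bar\ell_t\ell\in[1-\eta/2,\ 1+\eta/2].$$

Define

$$\psi=\frac{\varepsilon}{A}\Big(\bar\ell_t-\int\bar\ell_t\phi\Big),\qquad g(y)=\int\psi\phi_y.$$

Then $g(0)=0$, $g(\mu)=1$, $g'(\mu)=0$ and $E\psi=\varepsilon$. The oscillation of $\psi$ is as claimed. Moreover,

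$$\frac{\varepsilon^2}J\le\operatorname{Var}_\theta\psi\le\frac{\varepsilon^2(1+t^2)}{A^2J}\le\frac{\varepsilon^2}J(1+C\eta), \tag{7.8}$$

where the first inequality follows from $JE\psi\ell=\varepsilon$.

*Part (a).* The number $\int\bar\ell_t\phi_\mu$ lies strictly between the clipping levels. So $\psi-1$ has the sign of $\ell_t-\int\bar\ell_t\phi_\mu$. The latter is $\phi/f$ times a nonzero combination of $1$, $e^{\mu x}$ and $xe^{\mu x}$. By Rolle's theorem it has at most two zeros.

On the other hand, $\psi-1$ is orthogonal in $L^2(\phi_\mu)$ to every affine function. It must therefore change sign at exactly two points $x_1<x_2$.

For any $y$, let $L_y$ be the affine function that agrees with the convex function $\phi_y/\phi_\mu$ at $x_1$ and $x_2$. Then

$$g(y)-1=\int(\psi-1)(\phi_y/\phi_\mu-L_y)\,\phi_\mu.$$

The second factor is nonpositive on $[x_1,x_2]$ and nonnegative elsewhere. So $g-1$ is either everywhere nonnegative or everywhere nonpositive. Since $g(0)=0$, we conclude that $g\le1$.

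*Part (b).* The function $u\mapsto\int\psi f_u-\varepsilon_u=\varepsilon_u(g(\mu_u)-1)$ vanishes at zero, together with its gradient. It therefore equals

$$E[(\psi-\varepsilon)R_u]-(\varepsilon_u-\varepsilon-\varepsilon v^Tu).$$

By (7.8) and Lemmas 2.1 and 2.2, its absolute value at $u'$ is at most $C\varepsilon(\sqrt{\Delta/J}+K^2)|u'|^2\le C\varepsilon\delta^2$.

For the variance, note that $\int(f_{\theta'}-f)^2/f\le C\Delta|u'|^2\le C\delta^2J$. Cauchy–Schwarz gives

$$\Big|\int(\psi-\varepsilon)^2(f_{\theta'}-f)\Big|\le C\cdot\frac\varepsilon{\eta J}\cdot\frac\varepsilon{\sqrt J}\cdot\delta\sqrt J=\frac{C\delta\varepsilon^2}{\eta J}.$$

It also gives $|E_{\theta'}\psi-\varepsilon|\le C\varepsilon\delta$. Combine these bounds with (7.8) and $J\le1$. ∎

### 7.4. Proof of Lemma 3.1

The ratio $\Delta/\varepsilon=\int(\phi_\mu-\phi)^2/(\phi/\varepsilon+\phi_\mu-\phi)$ increases with $\varepsilon$. So each mean parameter yields at most one candidate of a given level, and there are at most $9k^6$ candidates of level $k$.

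We use Bernstein's inequality in the form

$$P\{|\mathbb P_i\varphi-E\varphi|\ge y\}\le2\exp\Big(-\frac{cmy^2}{E\varphi^2+y}\Big),\qquad0\le\varphi\le1. \tag{7.9}$$

*Step 1: distant candidates fail.* Condition on the first block. Let $\vartheta$ be a candidate of level $k$ with $\theta\notin U_\vartheta$. Lemma 2.1(c), applied at $\vartheta$, provides $\varphi=\varphi_{\vartheta,j}$ with

$$y:=|E_\theta\varphi-E_\vartheta\varphi|=\int\varphi|f_\theta-f_\vartheta|\ge2c_1\Delta(\vartheta).$$

Also $E_\theta\varphi^2\le E_\vartheta\varphi^2+y\le Cy$. Passing requires $|\mathbb P_2\varphi-E_\theta\varphi|\ge y/2$, which has probability at most $2e^{-ck}$.

Summing over candidates, the probability that some $\vartheta$ of level at least $t$ passes although $\theta\notin U_\vartheta$ is at most $Ce^{-ct}$.

*Step 2: refinement.* Condition on the first two blocks, and suppose that the selected $\vartheta$ has $\theta\in U_\vartheta$. Write $\Delta_1=\Delta(\vartheta)\ge1/m$. Lemma 2.1(b) and (c) give

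$$h(\tilde\theta_m,\theta)\le C\Delta_1^{-1/2}\{T_3(\vartheta,\theta)+1/m\},\qquad h^2(\tilde\theta_m,\theta)\le C\Delta_1.$$

For $t$ above an absolute constant, $mh^2(\tilde\theta_m,\theta)\ge t$ therefore forces both $t\le Cm\Delta_1$ and $T_3(\vartheta,\theta)\ge c\sqrt{t\Delta_1/m}$. By (7.1), $E_\theta\varphi_{\vartheta,j}^2\le C\Delta_1$. So (7.9) bounds the probability by $6e^{-ct}$.

On the event in (3.1), the selected candidate has level at least $ct$, by Lemma 2.1(b). Steps 1 and 2 thus prove (3.1).

*Step 3: a nearby candidate passes.* Assume $mJ(\theta)\ge1$ and put $N=m\Delta(\theta)$, so that $K\le C\sqrt N$. We show that

$$P_\theta\{m\Delta(\tilde\theta_m)<cN\}\le Ce^{-cN}. \tag{7.10}$$

We may assume that $N$ exceeds a large absolute constant.

First, some anchor lies within $N$ of $\mu$, except with probability $Ce^{-cN}$. If $\mu\le N$, the anchor $0$ does. Suppose that $\mu>N$. By (7.2) and (7.7),

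$$\xi-\mu\le C\sqrt N,\qquad E_\nu(1-w)\le C/\sqrt N.$$

Chebyshev's inequality gives $\nu$-mass at least $3/4$ to $(-\infty,\xi+2]$. Since $w$ is increasing, it follows that $w(\xi+2)\ge1/2$. Hence, by (7.3),

$$P_\theta(X>\mu+N)\le4M\int_{z>N/2}\nu\le C\Delta e^{-aN/2}.$$

Also $P_\theta(X\ge\mu)\ge\varepsilon/2\ge\Delta/4$. So the maximum of the first block lies in $[\mu,\mu+N]$, except with probability $Ce^{-cN}$.

Given such an anchor $x_0$, choose $\mu_1=x_0+i/\lceil N\rceil$ in $[\mu,\mu+1/N]$, with $|i|\le2N^2$. By (7.6) and (7.7), the point $(\varepsilon,\mu_1)$ has a coordinate at $\theta$ of norm at most $CK/N\le C/\sqrt N$. Therefore $k=\lfloor m\Delta(\varepsilon,\mu_1)\rfloor\asymp N$.

Choose $\varepsilon_1\le\varepsilon$ with $m\Delta(\varepsilon_1,\mu_1)=k$. The monotonicity of $\Delta/\varepsilon$ gives $\varepsilon_1/\varepsilon\ge k/(k+1)$. So $\vartheta=(\varepsilon_1,\mu_1)$ is a candidate of level $k$ whose coordinate has norm at most $C/\sqrt N$. By Lemma 2.1(b) and (7.1),

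$$|E_\theta\varphi_{\vartheta,j}-E_\vartheta\varphi_{\vartheta,j}|\le C\Delta/\sqrt N\le c_1\Delta(\vartheta)/2,\qquad E_\theta\varphi_{\vartheta,j}^2\le C\Delta.$$

By (7.9), this candidate passes except with probability $6e^{-cN}$. When it passes, the selected candidate has level at least $k$. Lemma 2.1(b) then gives (7.10).

Finally, $h^2(\tilde\theta_m,\theta)\le2\Delta(\tilde\theta_m)+2\Delta(\theta)$. If $N\le t/4$, then $mh^2(\tilde\theta_m,\theta)\ge t$ implies $m\Delta(\tilde\theta_m)\ge t/4$. If $N>t/4$, then (7.10) gives $m\Delta(\tilde\theta_m)\ge ct$ outside an event of probability $Ce^{-ct}$. In either case (3.2) follows from (3.1). ∎

### 7.5. Proof of Theorem 4.1

We first show that the sample is split early and at an accurate estimate. We then analyze the sample mean and the cap. Throughout, $\sigma_0$ is a sufficiently small absolute constant.

*The splitting point.* Let $m^*$ be the power of two in $[2n\sigma^{1/4},4n\sigma^{1/4})$. Then $m^*\le n/2$ and $m^*\ge m^*J(\theta)\ge2\sigma^{-7/4}\ge4$.

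Apply (3.1) with $t=n/m$ at each power of two $m\in[4,m^*]$, and apply (3.2) with $t=n/m^*$ at $m^*$. The exceptional events have total probability at most $C\exp(-c\sigma^{-1/4})$. Suppose that none occurs. Then

$$h^2(\tilde\theta_{m^*},\theta)/J(\theta)\le\sigma^2(n/m^*)^2\le\sigma^{3/2}.$$

Lemma 2.2(b) gives $\sigma_n(\tilde\theta_{m^*})\le2\sigma\le(m^*/n)^4$. Hence $\tau$ is defined and $\tau\le m^*$.

Write $\tilde\sigma=\sigma_n(\tilde\theta_\tau)\le(\tau/n)^4\le256\sigma$. Then

$$\tau\Delta(\tilde\theta_\tau)\ge\tau J(\tilde\theta_\tau)\ge(n/\tau)^7\ge n/\tau.$$

Since the event in (3.1) does not occur at $m=\tau$, we have $\tau h^2(\tilde\theta_\tau,\theta)<n/\tau$. Consequently

$$\delta^2:=h^2(\tilde\theta_\tau,\theta)/J(\tilde\theta_\tau)\le\tilde\sigma^2(n/\tau)^2\le\tilde\sigma^{3/2}.$$

The event $\mathcal G=\{\tau\le m^*,\ \delta^2\le\tilde\sigma^{3/2}\}$ belongs to $\mathcal F_\tau$, and we have shown that

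$$P(\mathcal G^c)\le C\exp(-c\sigma^{-1/4}). \tag{7.11}$$

*The sample mean.* Let $E'$ denote expectation given $\mathcal F_\tau$. Let $e$ and $V$ be the conditional mean and variance of $\psi(X_n)$. On $\mathcal G$, Lemmas 2.2 and 2.3, applied at $\tilde\theta_\tau$, give $\eta\asymp\sigma^{1/4}$ and

$$|e-\varepsilon|\le C\varepsilon\sigma^{3/2},\qquad \frac V{n'}=\varepsilon^2\sigma^2\{1+O(\sigma^{1/4})\},\qquad \frac B{n'}\le C\varepsilon\sigma^{7/4}. \tag{7.12}$$

Hence $E'(\bar\varepsilon/\varepsilon-1)^2\le\sigma^2(1+C\sigma^{1/4})$ on $\mathcal G$.

By (3.2) with $m=n$ and Lemma 2.2(b), $P(\varepsilon^+<3\varepsilon/2)\le Ce^{-c/\sigma^2}$. Outside this event, $|\hat\varepsilon_n-\varepsilon|\le|\bar\varepsilon-\varepsilon|$ on $\mathcal G$. Together with (7.11), this proves the bound for the truncated loss.

Goldstein [10] proved that the standardized sum of $k$ i.i.d. variables $Y_i$ with variance $V$ lies within $L^1$-Wasserstein distance $E|Y_1-EY_1|^3/(V^{3/2}\sqrt k)$ of $N(0,1)$. Here the third absolute central moment is at most $BV$. On an enlarged probability space there is thus a conditionally standard normal $Z$ with

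$$E'\big|n'(\bar\varepsilon-e)-\sqrt{n'V}\,Z\big|\le B. \tag{7.13}$$

If $\sigma\to0$, then (7.11)–(7.13) give $(\bar\varepsilon/\varepsilon-1)/\sigma\Rightarrow N(0,1)$. Also $\hat\varepsilon_n=\bar\varepsilon$ with probability tending to one. This proves asymptotic normality.

*The untruncated loss.* The loss never exceeds $1+(\varepsilon^+/\varepsilon)^2$. The exceptional events above have probability at most $C\exp(-c\sigma^{-1/4})$. By Cauchy–Schwarz, it suffices to show that

$$E(\varepsilon^+/\varepsilon)^4\le C\sigma^{-4}. \tag{7.14}$$

Put $N=n\Delta(\theta)\ge1$ and $W=nh^2(\tilde\theta_n,\theta)$. By (3.2), $P(W\ge t)\le Ce^{-ct}$.

At every point of $\Theta$, the relation $\Delta\asymp\bar\mu^2M$ and (7.7) give

$$\varepsilon\le\sqrt M\le CK\sqrt\Delta\asymp\sqrt n\,\sigma_n\Delta.$$

Applying this at $\tilde\theta_n$ and using (2.1), we obtain

$$\varepsilon^+\le C(N+W)/\sqrt n. \tag{7.15}$$

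Suppose first that $\mu\le1$. Then $\Delta\le C\varepsilon^2\mu^2$ by the proof of (7.4), and $K\le C/\mu$ by (7.2) and (7.6). So $\varepsilon\ge cK\sqrt\Delta\ge cN\sigma/\sqrt n$. Thus $\varepsilon^+/\varepsilon\le C(1+W)/\sigma$, which gives (7.14).

Now let $\mu>1$, and take a small absolute $c_2>0$. On $\{W\le c_2N\}$, Lemma 2.1(d) shows that the coordinate of $\tilde\theta_n$ satisfies $|u|\le C\sqrt{W/N}\le\rho$. By (7.2), (7.6) and (7.7),

$$\log(\tilde\varepsilon_n/\varepsilon)\le C(1+K^2|u|^2)\le C(1+\sigma^2W).$$

For small $\sigma_0$, this event contributes at most $C$ to the expectation in (7.14). By (7.15), its complement contributes at most

$$C(n\varepsilon^2)^{-2}E[W^4;\,W>c_2N]\le C(n\varepsilon^2)^{-2}e^{-c_3N}$$

for an absolute $c_3>0$. This is bounded under (4.1) with $C_0=2/c_3$. ∎

### 7.6. Proof of Theorem 4.2

For $0\le y\le c$, let $\theta^y$ have coordinate $u=-yJ\mathcal I^{-1}v$ at $\theta$. Then $v^Tu=-y$ and $K|u|\le Cy$. By Lemmas 2.1 and 2.2, $\theta^y\in\Theta$ and

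$$\varepsilon^y/\varepsilon=1-y+O(y^2),\qquad nh^2(\theta,\theta^y)\le Cy^2/\sigma_n^2(\theta). \tag{7.16}$$

*Part (a).* The upper bound follows from Theorem 4.1 and Lemma 2.2(b).

For the lower bound, fix $t\ge0$ and put $\theta_{n,t}=\theta_n^{t\sigma_n}$. This point lies in $\mathcal N_n$ for large $n$. Let $Y=-\sqrt J\,v^T\mathcal I^{-1}S$. Then

$$f_{\theta_{n,t}}/f_{\theta_n}-1=tY/\sqrt n+R_u,$$

where $EY=ER_u=0$, $EY^2=1$, and

$$EY^4\le C/\Delta\le Cn\sigma_n^2,\qquad nER_u^2\le Ct^4\sigma_n^2.$$

By Lyapunov's theorem, $Z_n=n^{-1/2}\sum_iY(X_i)\Rightarrow N(0,1)$ under $\theta_n$. The $n$ terms $tY(X_i)/\sqrt n+R_u(X_i)$ have sum $tZ_n+o_P(1)$, sum of squares $t^2+o_P(1)$, and largest absolute value $o_P(1)$. Hence

$$\sum_i\log\frac{f_{\theta_{n,t}}}{f_{\theta_n}}(X_i)=tZ_n-\frac{t^2}2+o_P(1). \tag{7.17}$$

These experiments therefore converge weakly to $\{N(t,1):t\ge0\}$.

Given an estimator, put $\hat t=(1-\hat\varepsilon/\varepsilon_n)/\sigma_n$. By (7.16), for fixed $T$ and $0\le t\le T$, its truncated loss at $\theta_{n,t}$ is at least

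$$\sigma_n^2\big[\min\{(\hat t-t)^2,T^2\}-o(1)\big].$$

The Hájek–Le Cam asymptotic minimax theorem [14] states that the lower limit of the maximal risks in weakly convergent experiments is at least the minimax risk of the limit experiment. Here that is the minimax quadratic risk for a unit-variance normal mean in $[0,T]$. It tends to $1$ as $T\to\infty$.

*Part (b).* Take $\theta'=\theta^y$ with $y=c\min\{\sigma_n(\theta),1\}$. For small $c$, (7.16) gives $\varepsilon'\le\varepsilon(1-y/2)$ and $nh^2(\theta,\theta')\le1/4$. The two sample distributions are then within total variation distance $1/2$. No number has relative error below $y/4$ for both $\varepsilon$ and $\varepsilon'$, and the claim follows.

*Part (c).* Let $N=n\Delta(\theta_n)\ge\sigma_n^{-2}\to\infty$. Since $n\varepsilon_n\ge N/2$, the hypothesis implies $N\le\log n$ for large $n$. Take $\theta_n'=(\sqrt{N/n},1)$, for which $\sigma_n^2(\theta_n')\asymp1/N\to0$. Then

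$$n\int\frac{(f_{\theta_n'}-f_{\theta_n})^2}{f_{\theta_n}}\le2N+4N\int\frac{(\phi_1-\phi)^2}{\phi}\le9N.$$

For $A=\{\hat\varepsilon\ge\varepsilon_n'/2\}$, Cauchy–Schwarz gives $P_{\theta_n}(A)\ge e^{-9N}P_{\theta_n'}(A)^2$. By assumption, $P_{\theta_n'}(A)\to1$. Since $(\varepsilon_n'/\varepsilon_n)^2\ge e^{10N}$, the risk at $\theta_n$ is eventually at least $ce^N$. ∎

### 7.7. Proof of Theorem 4.3

We show that $\sigma_n^2(\theta)\sim\mathcal R_n(b)$ uniformly on $\Omega_n$, where $b=n^\beta\varepsilon$. We have $w(x)=1/(1+e^{-\mu(x-\lambda)})$, with

$$\lambda=\frac\mu2+\frac1\mu\log\frac{1-\varepsilon}\varepsilon=(1+p)\sqrt{2r\log n}-\frac{\log b}{\sqrt{2r\log n}}+O\Big(\frac1{\log n}\Big).$$

Also $e^{\mu^2}\sim n^{2r}$, and

$$M\nu=\varepsilon w\phi_\mu=\frac{\varepsilon^2e^{\mu^2}}{1-\varepsilon}(1-w)\phi_{2\mu}. \tag{7.18}$$

In each case below, the mass and first two moments converge by dominated convergence, along any sequence in $\Omega_n$. The resulting value of $Ms^2/\{s^2+(\xi-\mu)^2\}$ exceeds $1/n$ by a power of $n$, because $r>\rho^*(\beta)$. So the term $\varepsilon^2=o(1/n)$ in (2.2) is negligible.

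*Case 1: $\beta\le r$.* If $\beta<r$, then $w(\mu+y)\to1$. The first form in (7.18) gives $M\sim\varepsilon$, $s\to1$ and $\xi-\mu\to0$. Hence $J\sim\varepsilon$.

If $\beta=r$, then $w(\mu+y)\to1\{y>0\}$ for $y\ne0$. So $M\sim\varepsilon/2$, $s^2\to1-2/\pi$ and $s^2+(\xi-\mu)^2\to1$. Hence $J\sim\varepsilon(\pi-2)/(2\pi)$.

*Case 2: $\beta\ge3r$.* If $\beta>3r$, then $1-w(2\mu+y)\to1$. The second form in (7.18) gives $M\sim\varepsilon^2e^{\mu^2}$, $s\to1$ and $\xi-\mu\sim\mu$. Hence $J\sim\varepsilon^2e^{\mu^2}/\mu^2$.

If $\beta=3r$, the limit is $1\{y<0\}$ instead. As in Case 1, this multiplies $J$ by $(\pi-2)/(2\pi)$.

*Case 3: $r<\beta<3r$.* Now $0<p<1$. With $x=\lambda+y/\mu$ and $p_n=(\lambda-\mu)/\mu\to p$,

$$M\nu(x)\,dx=\frac{(1-\varepsilon)\phi(\lambda)}\mu\,\frac{e^{(1-p_n)y}}{1+e^y}\,e^{-y^2/(2\mu^2)}\,dy.$$

The integral of $e^{(1-p)y}/(1+e^y)$ is $\pi/\sin(\pi p)$. Differentiating its logarithm twice in $p$ shows that the corresponding variance is $\pi^2/\sin^2(\pi p)$. Thus

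$$M\sim\frac{\pi\phi(\lambda)}{\mu\sin(\pi p)},\qquad s\sim\frac\pi{\mu\sin(\pi p)},\qquad \xi-\mu\sim p\mu,\qquad J\sim\frac{\pi^3\phi(\lambda)}{p^2\mu^5\sin^3(\pi p)}.$$

Substituting $\phi(\lambda)\sim(2\pi)^{-1/2}b^{1+p}n^{-(\beta+r)^2/(4r)}$ gives the stated formula.

In all cases $n\Delta\ge\sigma_n^{-2}$ grows at least like a power of $n$, so (4.1) holds on $\Omega_n$ for large $n$. Since $\mathcal R_n(b)$ decreases in $b$, Theorem 4.1 gives the upper bound.

For the lower bound, fix $b\in(b_1,b_2)$ and take $\theta_n=(bn^{-\beta},\sqrt{2r\log n})$ and $t_n=\log n$. By Lemma 2.2(b), $\mathcal N_n\subset\Omega_n$ for large $n$. Apply Theorem 4.2(a), and then let $b\downarrow b_1$. ∎

### 7.8. Proof of Theorem 5.1

If $\tau$ is undefined, the limit is zero and covers $\varepsilon(G)$. Otherwise condition on $\mathcal F_\tau$, and let $e$ and $V$ be the mean and variance of $\psi$ under $G$. Lemma 2.3(a) gives $e\le\varepsilon(G)$, whatever the value of $\tilde\theta_\tau$. Since $\psi$ is continuous and nonconstant, $V>0$. The coupling (7.13) remains valid.

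For $n'\ge3$, the variance of $\hat V$ is at most the fourth central moment divided by $n'$, and hence at most $B^2V/n'$. Therefore

$$E'\big|\sqrt{n'\hat V}-\sqrt{n'V}\big|\le\sqrt{n'/V}\;E'|\hat V-V|\le B.$$

Combining this with (7.13), we can write

$$\bar\varepsilon-q\sqrt{\hat V/n'}=e+\sqrt{V/n'}\,(Z-q)+\Xi,\qquad E'|\Xi|\le\frac{(1+q)B}{n'}. \tag{7.19}$$

If $\hat\varepsilon_n^L>\varepsilon(G)$, then either $Z>q$ or $\Xi>(1+q)B/(\alpha\eta n')$. The first event has conditional probability $\alpha(1-\eta)$. By Markov's inequality, the second has conditional probability at most $\alpha\eta$. ∎

### 7.9. Proof of Theorem 5.2

As in Pratt [18], write the shortfall as an integral of rejection probabilities:

$$\frac1{\sigma_n}E_{\theta_n}\Big(1-\frac{\hat\varepsilon}{\varepsilon_n}\Big)_+=\int_0^\infty P_{\theta_n}\{\hat\varepsilon<\varepsilon_n(1-y\sigma_n)\}\,dy.$$

Fix $t>y$. By (7.16) and the coverage assumption, the event in the integrand has probability at least $1-\alpha$ under $\theta_{n,t}$ for large $n$. By (7.17) and the Neyman–Pearson lemma, the lower limit of its probability under $\theta_n$ is at least $\Phi(q_\alpha-t)$.

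Let $t\downarrow y$ and apply Fatou's lemma. The resulting lower bound is $\int_0^\infty\Phi(q_\alpha-y)\,dy=\kappa_\alpha$. ∎

### 7.10. Proof of Theorem 5.3

On $\mathcal G$, (7.19) gives

$$E'(\varepsilon-\hat\varepsilon_n^L)_+\le\sqrt{V/n'}\;E'(q-Z)_++|e-\varepsilon|+\frac{2(1+q)B}{\alpha\eta n'}.$$

Here $0\le q-q_\alpha\le C_\alpha\eta$ and $\eta\asymp\sigma^{1/4}$. By (7.12), the right side is at most $\kappa_\alpha\varepsilon\sigma(1+C_\alpha\sigma^{1/4})$. Off $\mathcal G$ the relative shortfall is at most one, so (7.11) proves the first assertion.

The statement about $\Omega_n$ follows from this bound, Theorems 5.1 and 5.2, and the evaluation of $\sigma_n$ and choice of $\mathcal N_n$ in Section 7.7. ∎
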